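\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\PW}{\mathrm{PW}}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}
\title{Christoffel--Darboux Kernels and Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A theorem of Erd\H os and Tur\'an from 1940 \cite{ET} concerns weights on $[-1,1]$ that are bounded above and away from zero. It says that, inside the interval, neighbouring zeros of the $n$-th orthogonal polynomial lie at a distance of order $1/n$. For a measure $\nu$ with orthonormal polynomials $p_j$, finer information is carried by the Christoffel--Darboux kernel
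$$K_n(\nu;z,w)=\sum_{j=0}^{n-1}p_j(z)p_j(w).$$
In 1991, M\'at\'e, Nevai and Totik \cite{MNT} found its asymptotics on the diagonal for measures of the Szeg\H o class. The behavior off the diagonal is described by a theorem of Lubinsky \cite{Lu}, published in 2009 and extended to general supports by Simon \cite{Si} and Totik \cite{To}. If $\nu$ is regular in the sense of \cite{ST}, and has a positive continuous density $W$ near $x$, then
\begin{equation}\label{sine}
\lim_{n\to\infty}\frac{W(x)}{n}\,K_n\Big(\nu;x+\frac zn,x+\frac wn\Big)=\frac{\sin\pi\omega(z-w)}{\pi(z-w)},
\end{equation}
where $\omega$ is the equilibrium density of the support at $x$. The limit is the reproducing kernel of a Paley--Wiener space, and it forces the zeros near $x$ to be asymptotically equally spaced.

B. Simon posed the problem of describing the fine structure of the zeros when the measure is singular \cite[Problem 1.4]{VA}. We solve it for the balanced measures on real Julia sets of expanding polynomials, by proving a counterpart of \eqref{sine} at {\em every} point of the Julia set. We begin with what was known.

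\subsection{Singular measures}
Last and Simon \cite{LS} bounded the spacing of zeros in terms of transfer matrices. Bounds for particular Cantor sets are due to Kr\"uger and Simon \cite{KS} and to Alpan \cite{Al}. The closest result to ours was obtained in 2026 by Eichinger, Kheifets, Luki\'c and Yuditskii \cite{EKLY}. For Julia sets they prove two theorems.
\begin{enumerate}
\item At an eventually periodic point the rescaled kernels, and also their matrix versions, approach a limit cycle. The scale is defined implicitly, through the kernels themselves.
\item For a quadratic polynomial, at its interior fixed point, the position on the cycle is an explicit function of the degree $n$. The reason is that the limiting objects can be parametrized by their type with respect to a Martin function. This gives the asymptotics of $K_n$ on the diagonal at that point.
\end{enumerate}
Eventually periodic points form a countable set, which has measure zero. To our knowledge no scaling limits were known at the remaining points.

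\subsection{Jacobi matrices of Julia sets}
Bellissard, Bessis and Moussa \cite{BBM} discovered that Julia sets produce almost periodic Jacobi matrices with singular continuous spectrum; see also \cite{PVY}. The presence of eigenvalues may vary over the hull of an almost periodic operator, so each element of the hull has to be examined. Eichinger, Luki\'c and Yuditskii \cite{ELY} used matrix Ruelle operators to exclude eigenvalues on the whole hull for $z^2-\lambda$ with $\lambda$ large. The two questions are linked, since eigenvalues in the hull are the obstruction to the Nevai condition $p_n(x)^2=o(K_n(x,x))$; see \cite{BLS}. We settle the second question too, for all expanding polynomials with a real Julia set.

\subsection{Main Result}
Throughout, $T$ is a polynomial of degree $d\ge2$ whose Julia set $E$ is real. We assume that $T$ is expanding, that is, $E$ contains no critical point. Then $E$ is a Cantor set of zero length. The basic example is $z^2-\lambda$ with $\lambda>2$. After an affine conjugation the convex hull of $E$ is $I=[-1,1]$. We write
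$$T_k=T^{\circ k},\qquad \rho_k(x)=T_k'(x),$$
and let $g$ be the Green's function of $\overline\bC\setminus E$ with pole at infinity. The balanced measure $\mu$ is the equilibrium measure of $E$ \cite{Br}. It is the probability measure characterized by
\begin{equation}\label{bal}
\int h\,d\mu=d^{-k}\int\sum_{T_k(\zeta)=s}h(\zeta)\,d\mu(s),\qquad k\ge0.
\end{equation}
From now on $p_n$ and $K_n(z,w)$ refer to $\mu$.

Let $\hat E$ be the compact space of backward orbits $\hat x=(x_0,x_{-1},\dots)$, where $x_{-j}\in E$ and $T(x_{-j-1})=x_{-j}$. The shift $\hat T\hat x=(T(x_0),x_0,x_{-1},\dots)$ is a homeomorphism of $\hat E$. Each $\hat x$ has an entire Poincar\'e function
\begin{equation}\label{poin}
F_{\hat x}(z)=\lim_{k\to\infty}T_k\Big(x_{-k}+\frac z{\rho_k(x_{-k})}\Big).
\end{equation}
We use it to pull back the Green's function and the measure:
$$M_{\hat x}=g\circ F_{\hat x},\qquad \int h\,d\sigma_{\hat x}=\int\sum_{F_{\hat x}(\zeta)=s}h(\zeta)\,d\mu(s).$$
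Then $\sigma_{\hat x}$ is a locally finite measure on $\bR$. For $\tau>0$ define
$$\PW(\hat x,\tau)=\Big\{f\text{ entire}:\ \int|f|^2d\sigma_{\hat x}<\infty,\quad \sup_{z\in\bC}|f(z)|e^{-\tau M_{\hat x}(z)}<\infty\Big\}.$$
With $|\mathrm{Im}\,z|$ and Lebesgue measure in place of $M_{\hat x}$ and $\sigma_{\hat x}$, this is the classical Paley--Wiener space. Finally, for $x\in E$ and $n\ge1$, let $k=k(n)$ be given by $d^k\le n<d^{k+1}$, and put
$$K_n^x(z,w)=d^{-k}K_n\Big(x+\frac z{\rho_k(x)},x+\frac w{\rho_k(x)}\Big).$$

\begin{theor}[Main Theorem]\label{main}
There exists $\gamma=\gamma(T)\in(0,1]$ with the following properties.
\begin{enumerate}
\item Each $\PW(\hat x,\tau)$ is a Hilbert space under the norm of $L^2(\sigma_{\hat x})$. Its reproducing kernel $\cK(\hat x,\tau;z,\bar w)$ is jointly continuous in all four variables and positive for $z=w$. It satisfies
\begin{equation}\label{self}
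\cK(\hat x,\tau;z,w)=d\cdot\cK\big(\hat T\hat x,\tau/d;\,T'(x_0)z,\,T'(x_0)w\big).
\end{equation}
\item For each $R\ge1$ there is $C_R$ such that for all $x\in E$, all $\hat x\in\hat E$ with $x_0=x$, all $n\ge1$ and $|z|,|w|\le R$,
\begin{equation}\label{asym}
\big|K_n^x(z,w)-\cK(\hat T^k\hat x,n/d^k;z,w)\big|\le C_R\,n^{-\gamma},\qquad k=k(n).
\end{equation}
\end{enumerate}
\end{theor}

Taking $z=w=0$ gives the asymptotics of the Christoffel function, uniformly on $E$. If $x$ is eventually periodic, then $\hat T^k\hat x$ approaches a periodic orbit and \eqref{asym} describes a limit cycle. Thus, for scalar kernels, both theorems of \cite{EKLY} quoted above are extended to all points and all degrees $d$, with a rate of convergence.

Let $J$ be the Jacobi matrix of $\mu$, so that $zp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}$, with $a_0=0$. A {\em right limit} of $J$ is a Jacobi matrix on $\ell^2(\mathbb Z)$ with entries $\lim_la_{n_l+j}\ge0$ and $\lim_lb_{n_l+j}$, for some $n_l\to\infty$. When $J$ is almost periodic, the right limits are the elements of its hull. We make no use of almost periodicity.

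\begin{theor}\label{hull}
Every right limit of $J$ has purely singular continuous spectrum. More precisely, there are $C,\kappa>0$ such that the spectral measure of any coordinate vector, for $J$ or any right limit, gives mass at most $C|\Delta|^\kappa$ to every interval $\Delta$. Moreover, for $x\in E$ and $n\ge1$,
\begin{equation}\label{nevai}
n/C\le K_n(x,x)\le Cn,\qquad p_n(x)^2\le Cn^{1-\gamma}.
\end{equation}
\end{theor}

We turn to the zeros. Given $x\in E$ and $n$, a {\em rescaled zero} is a number $s=\rho_k(x)(\zeta-x)$, where $p_n(\zeta)=0$ and $k=k(n)$.

\begin{cor}\label{zeros}
The following statements hold uniformly in $x\in E$.
\begin{enumerate}
\item For each $m$ there is $R$ such that, for all large $n$, at least $m$ rescaled zeros lie in $[-R,R]$.
\item Distinct rescaled zeros in $[-R,R]$ are at least $c_R>0$ apart.
\item If $s=\rho_k(x)(\zeta-x)\in[-R,R]$ is a rescaled zero and $|z|\le R$, then
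$$\frac{\rho_k(x)}{p_n'(\zeta)}\,p_n\Big(x+\frac z{\rho_k(x)}\Big)=(z-s)\,\frac{\cK(\hat T^k\hat x,n/d^k;z,s)}{\cK(\hat T^k\hat x,n/d^k;s,s)}+O_R(n^{-\gamma}).$$
\end{enumerate}
\end{cor}

By Hurwitz's theorem, one zero near $x$ therefore determines the neighbouring ones asymptotically. This is the statement that replaces equal spacing. As in the classical case, the position of that one zero is left free.

At a typical point the limit cycle gives way to a stationary law. Let $\hat\mu$ be the measure on $\hat E$ under which $x_0$ has law $\mu$ and each further preimage is chosen uniformly among the $d$ candidates. We give the entire functions on $\bC^2$ the topology of locally uniform convergence.

\begin{cor}\label{typical}
For $\mu$-almost every $x$ and every bounded continuous functional $\Phi$,
$$\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{\Phi(K_n^x)}n=\int_{\hat E}\int_1^d\Phi\big(\cK(\hat y,\tau;\cdot,\cdot)\big)\frac{d\tau}{\tau\log d}\,d\hat\mu(\hat y).$$
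\end{cor}

The limits are universal in the same sense as \eqref{sine}. A finite measure $\nu$ with support $E$ is {\em regular} if $\sup_E|q|\le e^{o(n)}\|q\|_{L^2(\nu)}$ for polynomials $q$ of degree at most $n$.

\begin{cor}\label{univ}
Let $\nu$ be regular. Suppose that $d\nu=W\,d\mu$ near $x\in E$, where $W$ is continuous at $x$ and $W(x)>0$. Then, locally uniformly in $z,w$ and with $k=k(n)$,
$$\frac{W(x)}{d^k}K_n\Big(\nu;x+\frac z{\rho_k(x)},x+\frac w{\rho_k(x)}\Big)-\cK(\hat T^k\hat x,n/d^k;z,w)\to0.$$
\end{cor}

\paragraph{Remark:} Simon's question concerns singular measures in general. Our answer covers the measures just described. It does not cover the middle third Cantor measure, which is treated at rational points in \cite{EKLY}.

\subsection{Structure of the paper}
The method has a parallel in the work of Binder, M\"uller and Yuditskii \cite{BMY} on the radial variation of Green's mapping. They compose the B\"ottcher and Poincar\'e functions of $z^2-\lambda$ and obtain a comb mapping with $\Delta(\rho z)=2\Delta(z)$. They cut a Green's arc at the heights $2^{-n}$ and bring each piece to unit size by this identity. Compactness then gives an estimate that is uniform over the pieces, and a geometric series completes the proof.

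Following them, we compose the Green's and Poincar\'e functions. At the fixed point used in \cite{BMY}, our $M_{\hat x}$ equals $\pi\,\mathrm{Im}\,\Delta$. In order to reach all points we replace the fixed point by a backward orbit; Poincar\'e functions of this kind are familiar from Lyubich and Minsky \cite{LM}.

In Section 2 we cut a neighbourhood of $E$ at the heights $d^{-k}$ of the Green's function. On the $k$-th layer we prove that a block of $d^k$ consecutive values $p_j(x)$ carries as much mass as $d^k$ copies of the corresponding values $p_t(T_k(x))$. The constant is governed by $T_k''/(T_k')^2$, an expression of the type estimated in \cite{BMY}.

In Section 3 we deduce that the mass of the sequence $p_j(x)$ grows by a fixed factor from one scale to the next. This proves Theorem \ref{hull}. Growth arguments of this form were used for Sturmian potentials in \cite{JL,DKL}.

In Section 4 we compare the kernel of degree $n$ at $x$ with the kernel of degree $n/d^k$ at $T_k(x)$. The discrepancy is a boundary term, which is small by Section 3. This yields the limit kernels, and we identify them by Hermite interpolation.

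Constants $c,C$ depend only on $T$, and $C_R$ also on $R$. We set $p_j=0$ for $j<0$.

\section{Preparation I}

\subsection{Inverse Branches and the Layers $U_k$}
Since $\pm1\in E$, each of the equations $T=\pm1$ has $d$ simple roots, all in $E$. Hence the critical points of $T$ are real, the critical values lie in $\bR\setminus I$, and $T^{-1}(I)\subset I$ consists of $d$ disjoint intervals. The $d^k$ components of $T_k^{-1}(I)$ are called {\em cylinders of level $k$}.

The function $g$ is continuous on $\bC$, vanishes exactly on $E$, and satisfies B\"ottcher's identity
$$g\circ T=d\cdot g.$$
As $T$ maps $\bR\setminus I$ into itself and increases $g$, there is $A>1$ such that the critical values of all $T_k$ lie in $\bR\setminus(-A,A)$. So every branch $\varphi$ of $T_k^{-1}$ is univalent on the simply connected domain
$$\Omega=\bC\setminus\{y\in\bR:|y|\ge A\},$$
and $\varphi(\bar y)=\overline{\varphi(y)}$. Fix $\varepsilon>0$ so small that the compact set $U=\{g\le\varepsilon\}$ lies in $\Omega$, and put
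$$U_k=T_k^{-1}(U)=\{g\le\varepsilon d^{-k}\}.$$
These sets decrease to $E$. For a branch $\varphi$ and $y,y'\in\Omega$ define
\begin{equation}\label{ab}
\alpha=\frac{(y-y')\varphi'(y')}{\varphi(y)-\varphi(y')},\qquad\beta=\frac{\varphi'(y')-\varphi'(y)}{\varphi(y)-\varphi(y')}.
\end{equation}
On the diagonal, $\alpha=1$ and $\beta=T_k''/(T_k')^2$, evaluated at $\varphi(y)$.

\begin{lemma}\label{dist}
For all $k$, all branches $\varphi$ of $T_k^{-1}$ and all $y,y'\in U\cup I$,
$$|\alpha-1|\le C|y-y'|,\qquad|\beta|\le C,\qquad|\varphi'(y)|\le C|\varphi'(y')|.$$
\end{lemma}
\begin{proof}
The assertions are unchanged by an affine normalization of $\varphi$, so let $\varphi(0)=0$ and $\varphi'(0)=1$. By Koebe's theorem, the univalent functions on $\Omega$ with this normalization form a compact family. The quotient $(\varphi(y)-\varphi(y'))/(y-y')$ is analytic and zero free on $\Omega\times\Omega$. Therefore $(\alpha-1)/(y-y')$, $\beta$ and $\varphi'(y)/\varphi'(y')$ are analytic on $\Omega\times\Omega$ and depend continuously on $\varphi$. They are thus uniformly bounded on compact sets.
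\end{proof}

\begin{lemma}\label{chart}
There is $r>0$ with the following property. Let $x\in E$, and let $\varphi$ be the branch of $T_k^{-1}$ with $\varphi(T_k(x))=x$. If $|h|\le r$, then $x+h/\rho_k(x)\in\varphi(U)$ and
\begin{equation}\label{quad}
\big|T_k\big(x+h/\rho_k(x)\big)-T_k(x)-h\big|\le C|h|^2.
\end{equation}
Moreover, $|\rho_k(x)|\ge c\,d^k$.
\end{lemma}
\begin{proof}
Choose $r$ so that all discs of radius $8r$ centered on $E$ lie in $U$. The function $\rho_k(x)(\varphi-x)$ is univalent on such a disc about $T_k(x)$, and has derivative $1$ at the center. By the one-quarter theorem its image contains $\{|h|<2r\}$. There the inverse function $T_k(x+h/\rho_k(x))$ differs from $T_k(x)$ by at most $8r$, and \eqref{quad} follows from Cauchy's estimates.

Since $E\subset I$, the function $g$ dominates the Green's function of $\overline\bC\setminus I$. Hence $|\mathrm{Im}\,z|\le\sinh g(z)$. At the point $z=x+ir/\rho_k(x)\in U_k$ this gives $r/|\rho_k(x)|\le d^{-k}\sinh\varepsilon$.
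\end{proof}

We record two consequences for $x\in E$ and $|z|\le R$. Both use the chain rule $\rho_{j+k}(x)=\rho_j(x)\rho_k(T_j(x))$. First, there is an integer $m=m(R)$ with $d^m\ge R$ such that
\begin{equation}\label{layer}
x+z/\rho_k(x)\in U_{k-m}\qquad\text{for }k\ge m.
\end{equation}
Second, for $k\ge m$, $j\ge0$ and $y=T_j(x)$,
\begin{equation}\label{compose}
T_j\Big(x+\frac z{\rho_{j+k}(x)}\Big)=y+\frac{\tilde z}{\rho_k(y)},\qquad|\tilde z-z|\le C_Rd^{-k}.
\end{equation}
Here the argument of $T_j$ lies in $\varphi(U)$, where $\varphi$ is the branch with $\varphi(y)=x$.

\subsection{The Poincar\'e Functions}
Let $F_k$ be the $k$-th term of the sequence in \eqref{poin}. By \eqref{layer} we have $g(F_k(z))\le\varepsilon d^m$ for $|z|\le R$ and $k\ge m$, so the $F_k$ are locally uniformly bounded. By \eqref{compose} we have $F_{j+k}(z)=F_k(\tilde z)$. Hence the limit \eqref{poin} exists locally uniformly. It obeys the Poincar\'e equation
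$$T(F_{\hat x}(z))=F_{\hat T\hat x}(T'(x_0)z),$$
and \eqref{quad} gives $|F_{\hat x}(h)-x_0-h|\le C|h|^2$ for $|h|\le r$.

\paragraph{Defining $Y_j$ and $\chi_j$.} Fix $\hat x$ and put
$$Y_j(z)=F_{\hat T^{-j}\hat x}\big(z/\rho_j(x_{-j})\big).$$
Then $Y_0=F_{\hat x}$ and $T_{j-l}\circ Y_j=Y_l$ for $l\le j$. Consequently
\begin{equation}\label{Y}
M_{\hat x}=d^j\,g\circ Y_j,\qquad Y_j(z)=x_{-j}+\frac{z+O_R(d^{-j})}{\rho_j(x_{-j})}\quad(|z|\le R).
\end{equation}
Fix also a domain $G\supset I$ bounded by an ellipse $\Gamma$, with $\overline G\subset\Omega$.

\begin{lemma}\label{sigma}
There are univalent functions $\chi_j$ on $\Omega$, real on $I$, with $Y_j\circ\chi_j=\mathrm{id}$. The domain $G_j=\chi_j(G)$ contains the disc $|z|<c\,d^j$, and for Borel functions $h\ge0$,
\begin{equation}\label{sig}
\int_{G_j}h\,d\sigma_{\hat x}=d^j\int h\circ\chi_j\,d\mu.
\end{equation}
\end{lemma}
\begin{proof}
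For $\hat y\in\hat E$ let $\varphi_k$ be the branch of $T_k^{-1}$ with $\varphi_k(y_0)=y_{-k}$. The univalent functions $\rho_k(y_{-k})(\varphi_k-y_{-k})$ vanish at $y_0$ and have derivative $1$ there. They are right inverses of the polynomials that approximate $F_{\hat y}$ in \eqref{poin}. A subsequence converges to a univalent right inverse of $F_{\hat y}$.

Take $\hat y=\hat T^{-j}\hat x$ and multiply this inverse by $\rho_j(x_{-j})$ to obtain $\chi_j$. The one-quarter theorem provides the disc. Finally, $F_{\hat x}=T_j\circ Y_j$, so for $s\in E$ the solutions of $F_{\hat x}(\zeta)=s$ in $G_j$ are the points $\chi_j(y)$ with $T_j(y)=s$. Thus \eqref{sig} follows from \eqref{bal}.
\end{proof}

In particular $\sigma_{\hat x}$ is locally finite and is carried by $\bR$.

\subsection{Interpolation on the Fibres of $T_k$}\label{s-int}
Let $D=d^k$. For a polynomial $q$, the sum $\sum_{T_k(\zeta)=s}q(\zeta)$ is a polynomial in $s$ of degree at most $(\deg q)/D$. Together with \eqref{bal} this gives the well known identity \cite{BGH}
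\begin{equation}\label{comp}
p_{tD}=\pm\,p_t\circ T_k,\qquad t\ge0.
\end{equation}
Let $x\in U_k$, which may be complex. Put $y=T_k(x)$, and let $\varphi$ be the branch with $x=\varphi(y)$. Define the polynomials
$$f_x(\zeta)=\frac{T_k(\zeta)-y}{T_k'(x)(\zeta-x)},\qquad e_t=f_x\cdot(p_t\circ T_k).$$
Thus $f_x$ has degree $D-1$, equals $1$ at $x$, and vanishes at the other points of $T_k^{-1}(y)$.

\begin{lemma}\label{gram}
Let $x=\varphi(y)$ and $x'=\varphi(y')$, where $y,y'\in U$. With $\alpha,\beta$ as in \eqref{ab},
$$\sum_{T_k(\zeta)=s}f_x(\zeta)f_{x'}(\zeta)=\alpha+\beta(s-y).$$
\end{lemma}
\begin{proof}
By continuity we may assume that $s,y,y'$ are distinct. On the fibre over $s$ we have $f_x(\zeta)=(s-y)\varphi'(y)/(\zeta-x)$. The logarithmic derivative of $T_k-s$ gives
$$\sum_{T_k(\zeta)=s}\frac1{\zeta-x}=\frac1{(s-y)\varphi'(y)}.$$
The same formulas hold for $x'$. By partial fractions, the sum in the lemma equals
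$$\frac{(s-y')\varphi'(y')-(s-y)\varphi'(y)}{x-x'}=\alpha+\beta(s-y).\qedhere$$
\end{proof}

\begin{lemma}\label{et}
The polynomial $e_t$ lies in the span of $\{p_j:|j-tD|<D\}$, and $\int|e_t|^2d\mu\le C/D$. For every $j\ge0$,
\begin{equation}\label{repr}
p_j(x)=D\sum_{t\ge0}p_t(y)\int e_tp_j\,d\mu.
\end{equation}
\end{lemma}
\begin{proof}
The degree of $e_t$ is less than $(t+1)D$. If $j\le(t-1)D$, then $f_xp_j$ has degree less than $tD$, and $\int e_tp_j\,d\mu=0$ by \eqref{comp}. This proves the first claim.

Lemma \ref{gram} with $x'=\bar x$, combined with Lemma \ref{dist}, shows that $\sum_{T_k(\zeta)=s}|f_x(\zeta)|^2\le C$ for $s\in E$. Hence \eqref{bal} gives $\int|e_t|^2d\mu\le CD^{-1}\int p_t^2\,d\mu$.

Finally, the polynomial $q(s)=\sum_{T_k(\zeta)=s}p_j(\zeta)f_x(\zeta)$ satisfies $q(y)=p_j(x)$ and $\int qp_t\,d\mu=D\int e_tp_j\,d\mu$. Its orthogonal expansion, evaluated at $y$, is \eqref{repr}.
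\end{proof}

\begin{prop}\label{block}
Let $x\in U_k$, $y=T_k(x)$ and $D=d^k$. For every integer $t$,
\begin{align}
\sum_{tD\le j<(t+1)D}|p_j(x)|^2&\le CD\big(|p_t(y)|^2+|p_{t+1}(y)|^2\big),\label{up}\\
D\,|p_t(y)|^2&\le C\sum_{|j-tD|<D}|p_j(x)|^2.\label{low}
\end{align}
\end{prop}
\begin{proof}
For $t<0$ the left hand sides vanish, so let $t\ge0$. When $j$ is in the range of \eqref{up}, only the terms with indices $t$ and $t+1$ survive in \eqref{repr}. Bessel's inequality and the bound on $\int|e_t|^2d\mu$ give \eqref{up}. For \eqref{low}, write
$$p_t(y)=e_t(x)=\sum_{|j-tD|<D}p_j(x)\int e_tp_j\,d\mu$$
and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Preparation II}

\subsection{Small Jacobi Coefficients are Isolated}
We have $a_j\le1$ and $|b_j|\le1$, since $E\subset I$. The $a_j$ are not bounded away from zero, but the following substitute is enough for us.

\begin{lemma}\label{iso}
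If $j\ge1$ is not divisible by $d^3$, then $a_j\ge c$.
\end{lemma}
\begin{proof}
Let $D=d^3$ and $j=tD+m$, where $0<m<D$. Write
$$p_j(z)=\sum_{l=0}^{D-1}z^lq_l(T_3(z))$$
with real polynomials $q_l$. Let $\kappa_n$ be the leading coefficient of $p_n$. The nonzero summands have distinct degrees modulo $D$. So $q_m$ has degree $t$, and by \eqref{comp} its leading coefficient is $\pm\kappa_t\kappa_j/\kappa_{tD}$. It follows that
$$\int q_m^2\,d\mu\ge(\kappa_j/\kappa_{tD})^2=(a_{tD+1}\cdots a_j)^{-2}\ge a_j^{-2}.$$
For $s\in I$ the $D$ points of $T_3^{-1}(s)$ lie in different cylinders of level $3$. Their Vandermonde matrix therefore has a uniformly bounded inverse, and $q_m(s)^2\le C\sum_{T_3(\zeta)=s}p_j(\zeta)^2$. By \eqref{bal}, $\int q_m^2\,d\mu\le C$.
\end{proof}

\begin{lemma}\label{unit}
Let $y\in U$, $t\ge0$ and $v_s=p_s(y)$. Then
$$\sum_{s=t-1}^{t+2}|v_s|^2\le C\big(|v_{t-3}|^2+|v_{t-2}|^2+|v_{t+3}|^2+|v_{t+4}|^2\big).$$
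\end{lemma}
\begin{proof}
The three term recurrence gives
\begin{align}
a_{s+1}|v_s|&\le C(|v_{s+1}|+|v_{s+2}|),\qquad s\ge0,\label{right}\\
a_s|v_s|&\le C(|v_{s-1}|+|v_{s-2}|),\qquad s\ge1.\label{left}
\end{align}
As $d^3\ge8$, at most one of the five integers $t-1,\dots,t+3$ is divisible by $d^3$. Call it $s_0$, and put $s_0=t-1$ if there is none.

For $s=t+2,t+1,\dots,s_0$, in this order, we apply \eqref{right} and Lemma \ref{iso}. This bounds $|v_s|$ by $C(|v_{t+3}|+|v_{t+4}|)$. If $t\le1$, then $s_0=0$ and the remaining terms vanish. Otherwise we apply \eqref{left} for $s=t-1,\dots,s_0-1$, which bounds $|v_s|$ by $C(|v_{t-2}|+|v_{t-3}|)$. In neither step do we divide by an $a_j$ with $d^3\mid j$.
\end{proof}

\subsection{Growth of the Mass}
For given $x$ and $n\ge0$ put
$$S(L)=\sum_{|j-n|\le L}|p_j(x)|^2.$$

\begin{prop}\label{grow}
There is $\gamma\in(0,1]$ such that for all $x\in U_k$, $n\ge0$ and $0\le l\le k$,
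$$S(d^l)\le C\,d^{-\gamma(k-l)}S(d^k).$$
\end{prop}
\begin{proof}
Let $D=d^l$, and choose $t$ with $tD\le n<(t+1)D$. Since $x\in U_l$, Proposition \ref{block} applies with $v_s=p_s(T_l(x))$. The indices $j$ with $|j-n|\le D$ lie in $[(t-1)D,(t+2)D)$. By \eqref{up} and Lemma \ref{unit},
\begin{equation}\label{four}
S(D)\le CD\sum_{s=t-1}^{t+2}|v_s|^2\le C'D\big(|v_{t-3}|^2+|v_{t-2}|^2+|v_{t+3}|^2+|v_{t+4}|^2\big).
\end{equation}
Now apply \eqref{low} to each of the last four terms. Only indices in
$$\big((t-4)D,(t-1)D\big)\cup\big((t+2)D,(t+5)D\big)$$
occur, and all of them satisfy $D<|j-n|\le5D$. Hence $S(D)\le C_1(S(5D)-S(D))$. As $5\le d^3$, this gives
$$S(d^l)\le\frac{C_1}{C_1+1}\,S(d^{l+3}),\qquad 0\le l\le k.$$
Choose $\gamma\in(0,1]$ with $C_1/(C_1+1)\le d^{-3\gamma}$, and iterate $\lfloor(k-l)/3\rfloor$ times.
\end{proof}

This $\gamma$ is the exponent in Theorems \ref{main} and \ref{hull}.

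\begin{lemma}\label{window}
Let $R\ge1$, $x\in E$, $k\ge0$, $|z|\le R$ and $X=x+z/\rho_k(x)$. Then
\begin{equation}\label{holder}
\sum_{n\le j<n'}|p_j(X)|^2\le C_R\,d^k\Big(\frac{n'-n}{d^k}\Big)^\gamma\qquad\text{for }0\le n<n'\le Rd^k,
\end{equation}
and $K_n(X,\bar X)\ge d^k/C_R$ for $n\ge d^k/R$.
\end{lemma}
\begin{proof}
Let $m=m(R)$ be as in \eqref{layer}. For $k<m$ both $X$ and the degrees in \eqref{holder} are bounded, and $K_n(X,\bar X)\ge1$, so the claims are clear. Let $k\ge m$ and $D=d^{k-m}$. Then $X\in U_{k-m}$.

The indices $j\le(R+1)d^k$ are covered by a number of blocks of length $D$ that depends only on $R$. Finitely many $p_t$ are uniformly bounded on $U$, so \eqref{up} yields
$$\sum_{j\le(R+1)d^k}|p_j(X)|^2\le C_R\,d^k.$$
This proves \eqref{holder} when $n'-n>D$. Otherwise choose $l\le k-m$ with $d^{l-1}<n'-n\le d^l$, and apply Proposition \ref{grow} to $X\in U_{k-m}$. The lower bound is \eqref{low} with $t=0$, because $D\le d^k/R\le n$.
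\end{proof}

\subsection{Proof of Theorem \ref{hull}}
The bounds \eqref{nevai} are Lemma \ref{window} with $z=0$, $k=k(n)$ and $R=d$.

Let $Q$ be a cylinder of level $k$, and let $t=\lfloor n/d^k\rfloor$. Proposition \ref{grow} with $l=0$ and the first inequality of \eqref{four} give, for $x\in E$,
$$p_n(x)^2\le C\,d^{(1-\gamma)k}\sum_{s=t-1}^{t+2}p_s(T_k(x))^2.$$
By \eqref{bal}, $\int_Q(p_s\circ T_k)^2d\mu\le d^{-k}$. Therefore
$$\int_Qp_n^2\,d\mu\le C\,d^{-\gamma k}\qquad\text{for all }n.$$
Put $L=\max_I|T'|>1$. Two distinct cylinders of level $k$ are mapped by some $T_j$, $j<k$, into distinct cylinders of level $1$. So they are at least $cL^{-k}$ apart. It follows that
$$\int_\Delta p_n^2\,d\mu\le C|\Delta|^\kappa,\qquad\kappa=\gamma\log d/\log L,$$
for every interval $\Delta$.

The measure $p_n^2\,d\mu$ is the spectral measure of the $n$-th coordinate vector for $J$. For a right limit along $n_l$, the spectral measure of the $j$-th coordinate vector is the weak limit of $p_{n_l+j}^2\,d\mu$, since the moments converge. It is thus supported on $E$ and satisfies the same bound. The coordinate vectors span $\ell^2(\mathbb Z)$, so there are no eigenvalues. There is no absolutely continuous spectrum either, because $E$ has zero length. \qed

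\section{Kernel Estimates}
We pass from degree $n$ to degree $n/d^k$, deduce that the rescaled kernels converge along backward orbits, and then identify the limit.

\subsection{First Reduction}
Put $\pi_t(y)=|p_{t-1}(y)|+|p_t(y)|$.

\begin{theor}\label{red1}
Let $\varphi$ be a branch of $T_k^{-1}$, and let $x=\varphi(y)$, $x'=\varphi(y')$ with $y,y'\in U$. Let $D=d^k$, $n\ge1$ and $t=\lceil n/D\rceil$. Then
$$\Big|\frac{K_n(x,x')}D-K_t(y,y')\Big|\le C|y-y'|\,|K_t(y,y')|+C\pi_t(y)\pi_t(y').$$
\end{theor}
\begin{proof}
With $e_s$ as in Section \ref{s-int}, put
$$h=D\sum_{s<t}p_s(y)e_s=D\,f_x\cdot K_t(y,T_k(\cdot)),$$
and define $h'$ in the same way from $x'$. By Lemma \ref{et}, the coefficient $\int hp_j\,d\mu$ equals $p_j(x)$ for $j\le(t-1)D$ and vanishes for $j\ge tD$.

In the remaining range $(t-1)D<j<tD$, only $e_{t-1}$ contributes to these coefficients. The sum of their squared moduli is therefore at most $CD\pi_t(y)^2$. By \eqref{up}, the same bound holds for the sum of $|p_j(x)|^2$ over this range. The corresponding statements hold for $h'$. Since $(t-1)D<n\le tD$, the Cauchy--Schwarz inequality gives
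\begin{equation}\label{edge}
\Big|K_n(x,x')-\int hh'\,d\mu\Big|\le CD\,\pi_t(y)\pi_t(y').
\end{equation}
The integral can be computed exactly. By \eqref{bal} and Lemma \ref{gram},
$$\int hh'\,d\mu=D\int\big(\alpha+\beta(s-y)\big)K_t(y,s)K_t(y',s)\,d\mu(s).$$
The Christoffel--Darboux formula reads
$$(s-y)K_t(y,s)=a_t\big(p_t(s)p_{t-1}(y)-p_{t-1}(s)p_t(y)\big),$$
and so
$$\int hh'\,d\mu=D\big(\alpha K_t(y,y')-\beta a_tp_t(y)p_{t-1}(y')\big).$$
It remains to combine this with \eqref{edge} and Lemma \ref{dist}.
\end{proof}

\subsection{Second Reduction}
For $x\in E$, $k\ge0$ and $\tau>0$ define
$$L_k(x,\tau;z,w)=d^{-k}K_{\lceil\tau d^k\rceil}\Big(x+\frac z{\rho_k(x)},x+\frac w{\rho_k(x)}\Big).$$
Let $|z|,|w|\le R$ and $\tau,\tau'\in[1/R,R]$. Lemma \ref{window}, used with a larger $R$, gives
\begin{gather}
|L_k(x,\tau;z,w)|\le C_R,\qquad L_k(x,\tau;z,\bar z)\ge1/C_R,\label{bounds}\\
|L_k(x,\tau';z,w)-L_k(x,\tau;z,w)|\le C_R\big(|\tau'-\tau|+d^{-k}\big)^\gamma.\label{tau}
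\end{gather}
By Cauchy's estimates, the derivatives of $L_k$ in $z$ and $w$ are also bounded by $C_R$.

\begin{theor}\label{red2}
For $x\in E$, $j,k\ge0$, $|z|,|w|\le R$ and $\tau\in[1/R,R]$,
$$\big|L_{j+k}(x,\tau;z,w)-L_k(T_j(x),\tau;z,w)\big|\le C_R\,d^{-\gamma k}.$$
\end{theor}
\begin{proof}
In view of \eqref{bounds} we may assume that $k\ge m(R)$. Put $y=T_j(x)$ and
$$X=x+\frac z{\rho_{j+k}(x)},\qquad X'=x+\frac w{\rho_{j+k}(x)}.$$
By \eqref{compose}, these points are the images, under one branch of $T_j^{-1}$, of the points
$$Y=y+\frac{\tilde z}{\rho_k(y)},\qquad Y'=y+\frac{\tilde w}{\rho_k(y)}$$
of $U$, where $|\tilde z-z|+|\tilde w-w|\le C_Rd^{-k}$.

Apply Theorem \ref{red1} with $D=d^j$ and $n=\lceil\tau d^{j+k}\rceil$. Then $t=\lceil\tau d^k\rceil$. Lemma \ref{chart} and Lemma \ref{window} give
$$|Y-Y'|\le C_Rd^{-k},\qquad|K_t(Y,Y')|\le C_Rd^k,\qquad\pi_t(Y)\pi_t(Y')\le C_Rd^{(1-\gamma)k}.$$
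After division by $d^k$ we obtain
$$\big|L_{j+k}(x,\tau;z,w)-L_k(y,\tau;\tilde z,\tilde w)\big|\le C_Rd^{-\gamma k}.$$
Replacing $\tilde z,\tilde w$ by $z,w$ costs at most $C_Rd^{-k}$.
\end{proof}

\paragraph{Defining $\cK$.} By Theorem \ref{red2} the limit
\begin{equation}\label{defK}
\cK(\hat x,\tau;z,w)=\lim_{k\to\infty}L_k(x_{-k},\tau;z,w)
\end{equation}
exists for every $\hat x\in\hat E$, and in the range of that theorem
\begin{equation}\label{rate}
\big|\cK(\hat x,\tau;z,w)-L_k(x_{-k},\tau;z,w)\big|\le C_Rd^{-\gamma k}.
\end{equation}
So $\cK$ is entire in $(z,w)$ and continuous in $(\hat x,z,w)$. It inherits the bounds \eqref{bounds}. By \eqref{tau} it is H\"older continuous in $\tau$, locally uniformly in all variables. Hence it is jointly continuous.

\subsection{Identifying the Limit}
\begin{theor}\label{ident}
The space $\PW(\hat x,\tau)$ is a Hilbert space, and the function $\cK(\hat x,\tau;z,\bar w)$ defined by \eqref{defK} is its reproducing kernel.
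\end{theor}
\begin{proof}
We fix $\hat x$ and drop it from the notation. Put
$$\cK_j(\tau;z,w)=d^{-j}K_{\lceil\tau d^j\rceil}(Y_j(z),Y_j(w)).$$
By \eqref{Y}, \eqref{bounds} and \eqref{rate}, $\cK_j(\tau;\cdot,\cdot)\to\cK(\tau;\cdot,\cdot)$ locally uniformly.

\paragraph{Part 1. The kernel belongs to the space.} For a polynomial $q$ of degree less than $n$, the Bernstein--Walsh inequality and \eqref{nevai} give
$$|q(X)|^2\le e^{2(n-1)g(X)}\sup_E|q|^2\le Cn\,e^{2(n-1)g(X)}\int|q|^2d\mu.$$
Hence $K_n(X,\bar X)\le Cn\,e^{2(n-1)g(X)}$. Take $X=Y_j(z)$ and $n=\lceil\tau d^j\rceil$, and let $j\to\infty$. By \eqref{Y},
\begin{equation}\label{growth}
\cK(\tau;z,\bar z)\le C\tau\,e^{2\tau M(z)}.
\end{equation}
The inequality $|\cK(\tau;z,w)|^2\le\cK(\tau;z,\bar z)\cK(\tau;w,\bar w)$ passes to the limit as well, so $\cK(\tau;\cdot,w)$ has the required growth. By \eqref{sig},
\begin{equation}\label{norm}
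\int_{G_j}|\cK_j(\tau;s,w)|^2d\sigma(s)=\cK_j(\tau;w,\bar w).
\end{equation}
Fatou's lemma now yields $\int|\cK(\tau;s,w)|^2d\sigma(s)\le\cK(\tau;w,\bar w)$. Thus $\cK(\tau;\cdot,w)\in\PW(\tau)$.

\paragraph{Part 2. Polynomial approximation.} Let $f\in\PW(\tau)$, $w\in\bC$ and $\tau'>\tau$. In this part constants may depend on these data. Choose positive integers $l,t$ with $\tau<td^{-l}\le\tau'$. For large $j$ put
$$f_j=f\circ\chi_j,\qquad V_j=(T_{j-l})^t.$$
Let $q_j$ be the Hermite interpolation polynomial of $f_j$ at the zeros of $V_j$, which lie in $I$. Then $\deg q_j<td^{j-l}\le\tau'd^j$, and
$$f_j(y)-q_j(y)=\frac{V_j(y)}{2\pi i}\int_\Gamma\frac{f_j(s)}{V_j(s)}\,\frac{ds}{s-y},\qquad y\in G.$$
On $\Gamma$ we have $|f_j|\le Ce^{\tau d^jg}$ by \eqref{Y}. B\"ottcher's identity gives $|V_j|\ge c\,e^{td^{j-l}g}$ there, since $g(y)\le\log|y|+C$ for $|y|\ge1$. As $\min_\Gamma g>0$, it follows that $|f_j/V_j|\le Ce^{-cd^j}$ on $\Gamma$.

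Next, $|V_j|\le1$ on $E$, while $V_j(Y_j(w))=Y_l(w)^t$ does not depend on $j$. For large $j$ we also have $w\in G_j$, so that $f_j(Y_j(w))=f(w)$, and $Y_j(w)$ stays away from $\Gamma$. Therefore
\begin{equation}\label{approx}
\sup_E|f_j-q_j|+|f(w)-q_j(Y_j(w))|\le Ce^{-cd^j}.
\end{equation}

\paragraph{Part 3. The reproducing property.} Let $n=\lceil\tau'd^j\rceil$. Then
$$q_j(Y_j(w))=\int q_j(y)K_n(y,Y_j(w))\,d\mu(y).$$
The norm of $K_n(\cdot,Y_j(w))$ in $L^2(\mu)$ is $O(d^{j/2})$. So \eqref{approx} allows us to replace $q_j$ by $f_j$, and \eqref{sig} gives
$$f(w)=\lim_{j\to\infty}\int_{G_j}f(s)\,\cK_j(\tau';s,w)\,d\sigma(s).$$
The functions $1_{G_j}\cK_j(\tau';\cdot,w)$ converge locally uniformly, and by \eqref{norm} they are bounded in $L^2(\sigma)$. Hence they converge weakly, and $f(w)=\int f\,\cK(\tau';\cdot,w)\,d\sigma$.

Now let $\tau'\downarrow\tau$. The functions $\cK(\tau';\cdot,w)$ are bounded in $L^2(\sigma)$ by Part 1, and they converge locally uniformly by the continuity of $\cK$ in $\tau$. They too converge weakly, and we arrive at
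$$f(w)=\int f(s)\,\cK(\tau;s,w)\,d\sigma(s)=\int f(s)\,\overline{\cK(\tau;s,\bar w)}\,d\sigma(s).$$
Together with \eqref{growth} this implies $|f(w)|^2\le C\tau e^{2\tau M(w)}\int|f|^2d\sigma$, with $C$ depending only on $T$. Thus $L^2(\sigma)$ induces a norm on $\PW(\tau)$, and the space is complete.
\end{proof}

\subsection{Proof of the Main Theorem \ref{main}}
By Theorem \ref{ident}, the limit \eqref{defK} is the reproducing kernel of $\PW(\hat x,\tau)$. Its continuity and positivity were noted after \eqref{rate}. The identity
$$L_k(x_{-k},\tau;z,w)=d\cdot L_{k+1}\big(x_{-k},\tau/d;\,T'(x_0)z,\,T'(x_0)w\big)$$
is immediate from the definition, and it gives \eqref{self} as $k\to\infty$.

For the second statement let $k=k(n)$ and $\hat y=\hat T^k\hat x$. Then $y_{-k}=x$ and $K_n^x=L_k(x,n/d^k;\cdot,\cdot)$, where $1\le n/d^k<d$. So \eqref{asym} is the estimate \eqref{rate} for $\hat y$. \qed

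\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{zeros}]
Choose $l$ with $d^l>m$, let $k=k(n)>l$, and let $Q$ be the cylinder of level $k-l-1$ that contains $x$. By \eqref{comp}, $Q$ contains $d^l$ zeros of $p_{d^{k-1}}$. Between any two zeros of an orthogonal polynomial there is a zero of each one of higher degree \cite[Theorem 3.3.3]{Sz}. Hence $Q$ contains at least $m$ zeros of $p_n$. By Lemma \ref{dist}, its length is at most $C/|\rho_{k-l-1}(x)|\le C_l/|\rho_k(x)|$. This proves the first statement.

For the other two we use the Freud--Levin argument (see \cite{Si}). If $p_n(\zeta)=0$, the Christoffel--Darboux formula gives
$$p_n(X)=p_n'(\zeta)\,(X-\zeta)\,\frac{K_n(X,\zeta)}{K_n(\zeta,\zeta)}.$$
So $K_n^x(s',s)=0$ for distinct rescaled zeros $s,s'\in[-R,R]$. On the other hand, by \eqref{bounds}, $K_n^x(s,s)\ge1/C_R$ and the derivative of $K_n^x(\cdot,s)$ is bounded by $C_R$. This separates $s$ from $s'$. The third statement follows from the same formula, \eqref{asym} and \eqref{bounds}.
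\end{proof}

\begin{proof}[Proof of Corollary \ref{typical}]
By \eqref{bounds}, all the kernels involved lie in one compact metrizable set of entire functions. It suffices to treat a countable dense family of continuous functions $\Phi$ on this set. The function
$$H(\hat y)=\int_1^d\Phi\big(\cK(\hat y,\tau;\cdot,\cdot)\big)\frac{d\tau}\tau$$
is continuous on $\hat E$. By the Main Theorem,
$$\sum_{d^k\le n<d^{k+1}}\frac{\Phi(K_n^x)}n=H(\hat T^k\hat x)+o(1).$$
Coding by cylinders identifies $(\hat T,\hat\mu)$ with the Bernoulli shift on $d$ equally likely symbols. Birkhoff's theorem gives the assertion for $\hat\mu$-almost every $\hat x$. The assertion involves only $x=x_0$, whose law is $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{univ}]
We use the localization method of \cite{MNT,Lu}. Normalize $W(x)=1$ and fix $\eta\in(0,1/4)$. On a neighbourhood of $x$ each of $\mu,\nu$ is at most $1+\eta$ times the other. Both measures are regular, $\mu$ by \eqref{nevai}. Put
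$$m=\lfloor\eta n\rfloor,\qquad B(s)=\big(1-(s-x)^2/4\big)^m.$$
Then $0\le B\le1$ on $I$, and $B$ is exponentially small in $n$ on the part of $I$ outside that neighbourhood. Hence, for polynomials $q$ of degree less than $n$,
$$\int|qB|^2d\mu\le(1+\eta+o(1))\int|q|^2d\nu,$$
and the same holds with $\mu$ and $\nu$ exchanged.

Let $X=x+z/\rho_k(x)$ with $|z|\le R$. Since $|\rho_k(x)|\ge c\,d^k$, we have $B(X)=1+O_R(1/n)$. Recall that $K_n(\nu;X,\bar X)$ is the maximum of $|q(X)|^2/\int|q|^2d\nu$ over $\deg q<n$. Therefore
$$\frac{K_{n-2m}(X,\bar X)}{1+\eta+o(1)}\le K_n(\nu;X,\bar X)\le(1+\eta+o(1))K_{n+2m}(X,\bar X).$$
By \eqref{holder}, $K_{n\pm2m}(X,\bar X)$ differs from $K_n(X,\bar X)$ by at most $C_R\eta^\gamma d^k$. As $\eta$ is arbitrary, the corollary follows from \eqref{asym} when $w=\bar z$.

By the Cauchy--Schwarz inequality, the differences in the corollary form a normal family of entire functions of $(z,w)$. Every limit function vanishes on $\{w=\bar z\}$, and hence vanishes identically.
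\end{proof}

\end{document}
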